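# A convergent linear least squares method for the inverse droplet coagulation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse Smoluchowski problem asks for the collision kernel, given measurements of the particle size distribution. Existing methods fit a kernel to the data with no guarantee that a good fit is close to the truth. We give such a guarantee for homogeneous kernels whose small-mass exponent $\mu$ is negative, a class containing the Brownian and planetary ring kernels. We prove that the scaling function alone determines both exponents, $\mu$ and $\nu$. It also determines the whole shape function, under a non-oscillation condition at extreme mass ratios, with no regularity required elsewhere. A constrained *linear* least squares method then recovers the kernel from data with error $\delta$. For analytic shape functions its error is $O((\delta+\varrho^{-n})^\theta)$, where $n$ is the degree of the fit, $\varrho>1$ and $\theta>0$, so large $n$ does not spoil convergence. When cusps and jumps are allowed at finite mass ratios, the error is $O(|\log\delta|^{-1/8})$. We also show that one stationary distribution does not determine a homogeneous kernel, whereas one transient started from monomers determines a kernel that need not be homogeneous.

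## I. Introduction

Aerosols, cloud droplets and the ice in planetary rings all grow by coalescence. In these systems the size distribution is often easier to measure than the collision rates are to calculate. One would therefore like to infer the rates from the distribution, and to know when the inference can be trusted.

Let $N_m(t)$ be the density of particles of mass $m$, and let $K$ be the symmetric collision kernel. With sources $J_m$ and a cutoff mass $M\le\infty$, the Smoluchowski equation is

$$
\dot N_m=Q_m[K,N]+J_m,\qquad 1\le m\le M, \tag{1}
$$

$$
Q_m[K,N]=\frac12\sum_{j<m}K(j,m-j)N_jN_{m-j}-N_m\sum_{j\le M}K(m,j)N_j .
$$

The inverse problem is to find $K$ from $N$.

Ramkrishna and coworkers [1,2] based the inversion on self-similar distributions and stabilised it by Tikhonov regularisation; see also [3]. Onishi et al. [4] estimated the parameters of a prescribed turbulent kernel. Our starting point is the method of Jones, Ball and Connaughton [5]. They fit the exponents $\mu,\nu$ by nonlinear least squares and then fit a shape function with a few Fourier modes. Their evidence is numerical. They regard the problem as under-determined, find spurious oscillations when many modes are used, and leave noisy data and non-homogeneous kernels open.

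Later numerical work includes weighted residuals without self-similarity [6] and sparse selection from a library of kernels [7]. Rigorous results concern neighbouring problems, such as recovering initial data [8]. The closest is that of Doumic, Escobedo and Tournus [9], who used Mellin transforms to identify the coefficients of the linear *fragmentation* equation from its asymptotic profile. We know of no earlier uniqueness theorem or error bound for recovering a coagulation kernel of unknown functional form from its scaling function.

Theorems 1 and 2 provide both when $\mu<0$. For such kernels very small particles are so rare that their balance is dominated by collisions with larger ones. The rate of those collisions is a Mellin convolution of the kernel with the data. We show that it can be inverted even though the remaining terms are only bounded, and not known.

Section II describes the kernels and Sec. III the facts we need about the forward problem. Section IV treats stationary data. Section V contains the method and the main results, followed by the non-homogeneous case. Section VI lists what remains open.

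## II. Representations of homogeneous collision kernels

We write a symmetric kernel of degree $\lambda=\mu+\nu$, with $\nu\ge\mu$, as

$$
\kappa(x,y)=x^\mu y^\nu f(x/y),\qquad 0<x\le y. \tag{2}
$$

The shape function $f$ differs from that of [5] by an explicit factor. Following the terminology of [10], we say that $\kappa$ is of *class III* if $\mu=-a<0$ and $f$ is measurable and lies between two positive constants. Then, for all $x,y>0$,

$$
c\,x^{-a}y^\nu\le\kappa(x,y)\le C\,(x^{-a}y^\nu+x^\nu y^{-a}). \tag{3}
$$

Throughout, $c$ and $C$ are positive constants that may change from line to line.

We call $f$ *tame* if, on some interval $(0,x_0)$, it is an absolutely convergent sum $\sum_j c_jx^{\beta_j}$, either finite or with real exponents $\beta_j\uparrow\infty$. Neither $x_0$ nor the $\beta_j$ need be known, and nothing is required on $[x_0,1]$. Near $0$, the difference of two tame functions either vanishes or has the sign of its leading term.

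For reconstruction we fix $\alpha,p>0$ and use the trial kernels

$$
\kappa^\lambda_F(x,y)=y^\lambda\,(y/x)^p\,F(u),\qquad u=(x/y)^\alpha,\quad x\le y. \tag{4}
$$

These are linear in $F$. The number $p$ is an upper bound for $a$, and the true $\mu$ is encoded in the order to which $F$ vanishes at $0$. For example, take $\alpha=1/6$ and $p=1/2$.

- The Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ has $\lambda=0$ and $F=u(1+u^2)^2$.
- The ring kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$ has $\lambda=1/6$ and $F=(1+u^2)^2(1+u^6)^{1/2}$.

Both are of class III and have tame shape functions.

We use two convex sets of real functions on $[0,1]$, specified by constants $H>0$, $\varrho>1$ and $0<r<1$.

- $\mathcal A$ consists of the Chebyshev series $F=\sum_{j\ge0}c_jT_j(2u-1)$ with $|c_j|\le H\varrho^{-j}$. Its polynomials of degree at most $n$ form $\mathcal A_n$.
- $\mathcal B$ consists of the $F$ with $\sup|F|+\operatorname{Var}F\le H$ whose restriction to $[0,r)$ extends holomorphically to $|u|<r$, with modulus at most $H$.

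By Bernstein's theorem, every real function analytic on $[0,1]$ lies in $\mathcal A$ for some $H,\varrho$. This includes both examples. Conversely, the members of $\mathcal A$ are holomorphic and uniformly bounded in a fixed complex neighbourhood of $[0,1]$. Hence $\mathcal A$ is contained in a set of type $\mathcal B$.

## III. The forward problem

### A. Self-similar case

Without sources or cutoff, the scaling form is $N_m(t)\sim s(t)^{-2}\Phi(m/s(t))$, with $\dot s=Ws^\lambda$. Putting $\kappa=K/W$, the scaling function obeys [5,10]

$$
2\Phi+z\Phi'=\Phi\,\ell_\kappa-G_\kappa, \tag{5}
$$

where, for any symmetric $D$,

$$
\ell_D(z)=\int_0^\infty D(z,y)\Phi(y)\,dy,\qquad G_D(z)=\int_0^{z/2}D(y,z-y)\Phi(y)\Phi(z-y)\,dy .
$$

By a *scaling function* of a class III kernel we mean a nonnegative, nonzero, locally absolutely continuous solution of (5) with $\int_0^\infty z^\gamma\Phi\,dz<\infty$ for all $\gamma\ge-a$. For existence results, which cover the Brownian kernel, see [11]. We do not need the scaling function of a given kernel to be unique.

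The mass flux through size $z$ is

$$
\Pi[D,\Phi](z)=\int_0^z\!dx\int_{z-x}^\infty\!dy\;xD(x,y)\Phi(x)\Phi(y)=\int_0^z x\,(\Phi\ell_D-G_D)\,dx. \tag{6}
$$

The second equality follows from Fubini's theorem and symmetry.

The rapid decay of $\Phi$ at small $z$ was found formally in [10] and proved for model kernels in [12,13]. We need it for merely measurable $f$.

**Lemma 1.** *Let $\Phi$ be a scaling function of a class III kernel $\kappa$. Then $\Phi>0$,*

$$
z^2\Phi=\Pi[\kappa,\Phi], \tag{7}
$$

*and, for some $z_0\in(0,1)$,*

$$
c\,z^{-a}\le z\Phi'/\Phi\le C z^{-a}\quad\text{a.e. on }(0,z_0]. \tag{8}
$$

*Proof.* Put $\Psi=z^2\Phi$, so that $z\Psi'=\ell_\kappa\Psi-z^2G_\kappa$. By (3), $\Phi\ell_\kappa$ and $G_\kappa$ are integrable. Hence $\Psi(0+)$ exists, and it is zero because $\Phi$ is integrable. This gives (7).

Since $z\Psi'\le\ell_\kappa\Psi$, once $\Psi$ vanishes it stays zero. If it has a zero, it is therefore positive exactly on some interval $(0,z_*)$. Then $G_\kappa>0$ on $(z_*,2z_*)$, contradicting (5). So $\Phi>0$.

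For $z\le1$, (3) gives $c_1z^{-a}\le\ell_\kappa\le Cz^{-a}$, which proves the upper bound in (8). Let $\Psi^*(z)=\max_{[0,z]}\Psi$. Then

$$
z^2G_\kappa(z)\le Cz^{\nu}\,\Psi^*(z)\int_0^{z/2}y^{-a}\Phi\,dy .
$$

The integral tends to zero with $z$, and $z^\nu\le z^{-a}$. Thus, for small $z$,

$$
z\Psi'\ge c_1z^{-a}\left(\Psi-\tfrac12\Psi^*\right).
$$

Suppose $\Psi(z_2)<\Psi^*(z_2)$ for some small $z_2$. The maximum over $[0,z_2]$ is then attained at an interior point. The last inequality makes $\Psi$ strictly increasing immediately to the right of that point, which is impossible. So $\Psi=\Psi^*$, and $z\Phi'/\Phi\ge\frac12c_1z^{-a}-2$. Decreasing $z_0$ gives (8). ∎

For any fixed real $\gamma$, the function $z^\gamma\Phi$ also satisfies (8), after decreasing $z_0$. It is therefore increasing near $0$. Integrating, and decreasing $z_0$ again, gives constants $b,B>0$ with

$$
e^{-Bz^{-a}}\le z^\gamma\Phi(z)\le e^{-bz^{-a}},\qquad 0<z\le z_0. \tag{9}
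$$

In particular, all moments of $\Phi$ are finite. We use only finitely many $\gamma$ and choose $z_0,b,B$ to suit them all.

### B. Early times

**Lemma 2.** *Let $K\ge0$ be polynomially bounded, with $K(1,j)>0$ for $j\ge2$. Let $J_1,J_2\ge0$, $J_m=0$ for $m\ge3$, and $K(1,1)+J_2>0$. Let $N\ge0$ solve (1) on $[0,t_0]$ with $N_m(0)=\delta_{m,1}$ and with every moment bounded. Then, for each $k\le M$, each $\gamma\ge0$ and small $t$,*

$$
N_k(t)\ge c_kt^{k-1},\qquad \Theta_{k,\gamma}(t):=\sum_{m\ge k}m^\gamma N_m(t)\le C_{k,\gamma}t^{k-1}.
$$

The moment assumption is automatic when $M<\infty$.

*Proof.* The loss rate of each size is bounded, so $N_1\ge c$. Dimers are produced at rate $\frac12K(1,1)N_1^2+J_2\ge c$. Each size $k\ge3$ is produced at rate at least $K(1,k-1)N_1N_{k-1}$. The lower bound follows by induction.

The upper bound holds for $k=1$. For $k\ge2$, drop the loss terms. Any pair with $i+j\ge k$ has $i\ge l$ and $j\ge k-l$ for some $1\le l<k$. Hence, for some $\gamma'$,

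$$
\Theta_{k,\gamma}(t)\le 2^\gamma J_2\,t\,\delta_{k,2}+C\sum_{l=1}^{k-1}\int_0^t\Theta_{l,\gamma'}\Theta_{k-l,\gamma'}\,dt'.
$$

Induction on $k$, for all $\gamma$ at once, finishes the proof. ∎

## IV. The stationary inverse problem

Here $M$ is finite and the only source is a known $J_1>0$. One stationary distribution is not enough, even if the exponents are known. Varying the cutoff supplies the missing information.

**Proposition 1.**

*(a) Let $M\ge3$. Let $K$ have the form (2), with any $\mu$ and with $f$ between two positive constants, and let $N$ be a stationary solution. There is a polynomial $P$ such that, for all small $\varepsilon\neq0$, the shape function $f+\varepsilon P$ gives a positive kernel with the same exponents and the same stationary solution, but with different values on $\{1,\dots,M\}^2$.*

*(b) Let $K>0$ be any symmetric kernel. One nonnegative stationary solution for each cutoff $M=1,\dots,M_*$ determines $K$ on $\{1,\dots,M_*\}^2$.*

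*Proof.* (a) Requiring $x^\mu y^\nu P(x/y)$ to contribute nothing to any $Q_m$ imposes $M$ homogeneous linear conditions. These have a nonzero solution $P$ of degree at most $M$. It cannot vanish at all of the $M+1$ distinct ratios $1/M,\dots,M/M$ and $1/(M-1)$.

(b) Stationarity gives $N_m>0$, by induction on $m$. For cutoff $M$, equation $m$ can be rearranged as

$$
K(m,M)=\frac1{N_M}\left[\frac{J_1\delta_{m,1}+\frac12\sum_{j<m}K(j,m-j)N_jN_{m-j}}{N_m}-\sum_{j<M}K(m,j)N_j\right].
$$

For $m<M$, the right side involves only rates found from smaller cutoffs. For $m=M$ it also involves the rates just computed. ∎

## V. The time-dependent inverse problem

### A. Description of the method

Suppose the data collapse gives $\Phi^\delta$ and the growth of $s(t)$ gives $\lambda^\delta$, with

$$
\|\Phi^\delta-\Phi\|_{L^2(0,\infty)}\le\delta,\qquad|\lambda^\delta-\lambda|\le\delta,\qquad 0<\delta\le\tfrac12 .
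$$

The error $\delta$ includes both noise and imperfect collapse. Fix a number $k\ge p+|\lambda|+1$.

1. Put $\Lambda=\delta^{-1/(2k+1)}$. Let $\tilde\Phi$ equal $\Phi^\delta$ on $[\Lambda^{-1},\Lambda]$ and zero elsewhere.
2. Minimise, over $\mathcal A_n$ or $\mathcal B$, the objective function

$$
S(F)=\int_0^1\Big(z^2\tilde\Phi(z)-\Pi[\kappa_F^{\lambda^\delta},\tilde\Phi](z)\Big)^2dz. \tag{10}
$$

Fitting the flux equation, as in [2,3], avoids differentiating the data. On $\mathcal A_n$, step 2 is a linear least squares problem for $n+1$ coefficients with box constraints. It is convex, so every local minimum is global. As in [5], the output estimates $\kappa=K/W$, and the time scale $W$ is read from $s(t)$.

### B. Results

**Theorem 1 (uniqueness).** *If two class III kernels $\kappa_1,\kappa_2$ share a scaling function, then $\mu_1=\mu_2$ and $\nu_1=\nu_2$. If, in addition, $f_1-f_2$ is nonnegative or nonpositive on some interval $(0,x_0)$, then $\kappa_1=\kappa_2$ almost everywhere. In particular, a scaling function belongs to at most one class III kernel with a tame shape function.*

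**Theorem 2 (convergence).** *Let $\Phi$ be a scaling function of a class III kernel $\kappa^\lambda_{F_*}$.*

*(a) If $F_*\in\mathcal A$, there are $C,\theta>0$ such that, for every $n$, every minimiser $\hat F$ of $S$ on $\mathcal A_n$ satisfies*

$$
\sup_{[0,1]}|\hat F-F_*|\le C(\delta+\varrho^{-n})^\theta .
$$

*(b) If $F_*\in\mathcal B$, every $\hat F\in\mathcal B$ with $S(\hat F)\le\inf_{\mathcal B}S+\delta$ satisfies*

$$
\|\hat F-F_*\|_{L^2(0,1)}\le C\,(\log 1/\delta)^{-1/8}.
$$

*The constants depend on the true kernel, on $\Phi$ and on $\alpha,p,k,H,\varrho,r$. They do not depend on $n$, $\delta$ or the data.*

In (a), any $n\ge\log(1/\delta)/\log\varrho$ gives an error $O(\delta^\theta)$. If $p=a$, this bounds the relative error of the kernel uniformly over all mass ratios.

Both proofs first determine the kernel at extreme mass ratios and then move inwards. This order of argument is borrowed from the work of Kohn and Vogelius on the conductivity problem [14].

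### C. Two lemmas

Let $D$ be symmetric, with

$$
D(x,y)=x^{-p}y^q\,g\big(\log(y/x)\big),\qquad x\le y,
$$

where $g$ is real, bounded and measurable. Write $\Pi_D=\Pi[D,\Phi]$, and define

$$
\varphi(z)=z^{1+q}\Phi(z),\qquad V(z)=\int_0^\infty g(\xi)\,\varphi(ze^\xi)\,d\xi=z^p\int_z^\infty D(z,y)\Phi(y)\,dy .
$$

**Lemma 3.** *For a.e. $z\le z_0$,*

$$
\left|V(z)-z^{p-1}\,\Pi_D'(z)/\Phi(z)\right|\le C\|g\|_\infty\,\varphi(z).
$$

*Proof.* By (6),

$$
\frac{\Pi_D'}{z\Phi}=z^{-p}V+\int_0^zD(y,z)\Phi(y)\,dy-\int_0^{z/2}D(y,z-y)\Phi(y)\frac{\Phi(z-y)}{\Phi(z)}\,dy .
$$

Both $\Phi$ and $y^{-p}\Phi$ increase on $(0,z_0]$. Each integral is therefore bounded in modulus by

$$
C\|g\|_\infty z^q\int_0^zy^{-p}\Phi\,dy\le C\|g\|_\infty z^{-p}\varphi(z).\qquad∎
$$

For $\sigma\ge0$, set $A_\sigma=\int_0^\infty z^{-\sigma-1}\varphi\,dz$, which is finite and positive. A change of variables gives

$$
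\int_0^\infty z^{-\sigma-1}\varphi(ze^\xi)\,dz=e^{\sigma\xi}A_\sigma. \tag{11}
$$

Put $z_1=z_0/2$. We have $A_\sigma\ge cz_1^{-\sigma}$. Also $|V(z)|\le\|g\|_\infty\int_z^\infty y^q\Phi\,dy$, which decays faster than any power of $z$. Hence, uniformly in $\sigma\ge0$,

$$
\int_{z_1}^\infty z^{-\sigma-1}|V|\,dz\le C\|g\|_\infty A_\sigma. \tag{12}
$$

Part (a) of the next lemma is a form of the classical theorem on bounded moments [15]. Part (b) is the quantitative version we need.

**Lemma 4.** *Let $g$ be real on $[0,\tau]$, with $\|g\|_{L^1}\le1$, and let $\hat g(\zeta)=\int_0^\tau g(\xi)e^{\zeta\xi}d\xi$. Suppose that $|\hat g(\sigma)|\le1$ for $0\le\sigma\le X$, where $X>1$.*

*(a) If this holds for every $X$, then $g=0$ a.e.*

*(b) If $\sup|g|+\operatorname{Var}g\le1$, then $\|g\|_{L^2}\le C_\tau X^{-1/8}$.*

*Proof.* We have $|\hat g|\le1$ for $\operatorname{Re}\zeta\le0$. Consider the quarter disc $|\zeta|<X$, $0<\arg\zeta<\pi/2$. The subharmonic function $\log|\hat g|$ is at most $0$ on its straight sides and at most $\tau X$ on its arc. With $w=\zeta^2/X^2$, the harmonic measure of the arc is

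$$
\frac2\pi\arg\frac{1+w}{1-w}\le\frac4\pi|w| .
$$

So $\log|\hat g(\zeta)|\le 4\tau|\zeta|^2/(\pi X)$ there. Complex conjugation covers the lower quarter disc. Thus $|\hat g|\le e^{2\tau}$ on $|\zeta|\le\sqrt X$.

In case (a), $\hat g$ is a bounded entire function which tends to zero as $\zeta\to-\infty$. It therefore vanishes, and so does $g$.

In case (b), integration by parts gives $|\hat g(\zeta)|\le2/|\zeta|$ for $\operatorname{Re}\zeta\le0$. Hence $|\hat g(\zeta)\hat g(-\zeta)|\le2e^{2\tau}X^{-1/2}$ on the circle $|\zeta|=\sqrt X$, and also inside it by the maximum principle. On the imaginary axis this product is $|\hat g|^2$. So

$$
|\hat g(i\omega)|^2\le C_\tau\min(X^{-1/2},\omega^{-2})\qquad\text{for all real }\omega .
$$

Plancherel's theorem gives $\|g\|_{L^2}^2\le C_\tau X^{-1/4}$. ∎

### D. Proof of Theorem 1

*The exponents.* The bounds (8) cannot hold for two different values of $a$, so $\mu_1=\mu_2=-a$. Suppose $\nu_1<\nu_2$. Then $\kappa_1\le C\max(x,y)^{\nu_1-\nu_2}\kappa_2$. Every pair contributing to the flux through $z$ has $\max(x,y)\ge z/2$. By (7),

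$$
z^2\Phi=\Pi[\kappa_1,\Phi]\le Cz^{\nu_1-\nu_2}\,\Pi[\kappa_2,\Phi]=Cz^{\nu_1-\nu_2}\,z^2\Phi .
$$

Since $\Phi>0$, this fails for large $z$. Hence $\nu_1=\nu_2=\nu$.

*Extreme mass ratios.* Take $D=\kappa_1-\kappa_2$, with $p=a$, $q=\nu$ and $g(\xi)=(f_1-f_2)(e^{-\xi})$. Then $\Pi_D=0$, so Lemma 3 gives $|V|\le C\varphi$ on $(0,z_0]$. Together with (12), this gives

$$
\int_0^\infty z^{-\sigma-1}|V|\,dz\le CA_\sigma\qquad(\sigma\ge0), \tag{13}
$$

with $C$ independent of $\sigma$.

By hypothesis, $g$ has one sign on some half-line $(\tau,\infty)$ with $\tau>0$. Therefore

$$
\int_\tau^\infty|g|\,\varphi(ze^\xi)\,d\xi\le|V(z)|+\int_0^\tau|g|\,\varphi(ze^\xi)\,d\xi .
$$

Multiply by $z^{-\sigma-1}$ and integrate, using Tonelli's theorem, (11) and (13). The factor $A_\sigma$ cancels, leaving

$$
\int_\tau^\infty|g(\xi)|\,e^{\sigma\xi}d\xi\le Ce^{\sigma\tau}.
$$

Dividing by $e^{\sigma\tau}$ and letting $\sigma\to\infty$ shows that $g=0$ a.e. on $(\tau,\infty)$.

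*The remaining ratios.* Now (11) gives $\int_0^\infty z^{-\sigma-1}V\,dz=A_\sigma\hat g(\sigma)$. By (13), $\hat g$ is bounded on $[0,\infty)$. Lemma 4(a), applied to a multiple of $g$, gives $g=0$ a.e. ∎

### E. Proof of Theorem 2

We use the following standard consequence of the two-constants theorem. Let $\Omega\subset\mathbb C$ be a bounded domain, $I\subset\Omega$ a nondegenerate closed segment and $\Gamma\subset\Omega$ a compact set. There is $\beta>0$ such that any holomorphic function bounded by $1$ on $\Omega$, and by $\varepsilon\le1$ on $I$, is bounded by $\varepsilon^\beta$ on $\Gamma$. We call this *propagation of smallness*. Below, $\theta_1,\theta_2,\dots$ are positive constants.

**Step 1: the exact residual is small.** Put $q=\lambda+p$ and $w(z)=z^k+z^{-k}$. Use the Cauchy–Schwarz inequality on $[\Lambda^{-1},\Lambda]$, and use (9) and the finiteness of all moments outside it. This gives

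$$
\|w(\tilde\Phi-\Phi)\|_{L^1}+\|\tilde\Phi-\Phi\|_{L^2(0,1)}\le C\big(\Lambda^{k+1/2}\delta+\Lambda^{-k-1/2}\big)\le C\delta^{1/2}.
$$

Uniformly over either set of trial functions,

$$
|\kappa_F^{\lambda^\delta}|\le Cw(x)w(y),\qquad|\kappa_F^{\lambda^\delta}-\kappa_F^{\lambda}|\le C\delta\,w(x)w(y).
$$

By (6) and (7), it follows that

$$
\Big|\sqrt{S(F)}-\big\|\Pi[\kappa^\lambda_{F-F_*},\Phi]\big\|_{L^2(0,1)}\Big|\le C\delta^{1/2}.
$$

In case (a), compare $\hat F$ with the truncated Chebyshev series of $F_*$, which is uniformly within $C\varrho^{-n}$ of $F_*$. In case (b), compare it with $F_*$. With $E=\hat F-F_*$ and $D=\kappa_E^\lambda$, we obtain

$$
\|\Pi_D\|_{L^2(0,1)}\le\eta, \tag{14}
$$

where $\eta=C(\delta^{1/2}+\varrho^{-n})$ in case (a) and $\eta=C\delta^{1/2}$ in case (b).

Since $E$ is bounded a priori, we may assume that $\eta$ is small. We use the notation of Sec. V C, with $g(\xi)=E(e^{-\alpha\xi})$.

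**Step 2: a pointwise bound on $V$.** Equation (5) and the finiteness of all moments give $\varphi'\in L^1(0,\infty)$, and so $|zV'|\le C$. By (8) and (9), $\varphi'$ is bounded on $(0,z_0]$.

Let $z\le z_1$ and $0<h\le1$. Choose a smooth probability density $\chi$ supported in $(z,(1+h)z)$, with

$$
\|\chi\|_{L^2}\le C(hz)^{-1/2},\qquad\|\chi'\|_{L^2}\le C(hz)^{-3/2}.
$$

By (8) and (9), the derivative of $\chi(y)y^{p-1}/\Phi(y)$ has $L^2$ norm at most $Ch^{-3/2}e^{2Bz^{-a}}$. Here powers of $z$ have been absorbed in the exponential. Average Lemma 3 against $\chi$, integrate by parts and use (14):

$$
|V(z)|\le C\varphi(z)+Ch+C\eta\,h^{-3/2}e^{2Bz^{-a}}.
$$

Take $h=\eta^{2/5}$ and define $Z$ by $10BZ^{-a}=\log(1/\eta)$. Then

$$
|V(z)|\le C\varphi(z)+C\eta^{1/5},\qquad Z\le z\le z_1. \tag{15}
$$

For each fixed $L\ge1$ and small $\eta$, (9) also gives

$$
\eta^{L^{-a}/10}\le\varphi(LZ)\le\eta^{\,bL^{-a}/(10B)}. \tag{16}
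$$

The exponent in the lower bound can be made as small as we like by increasing $L$.

**Step 3: extreme mass ratios.** Put $R=(2/r)^{1/\alpha}$ and $Y=2RZ$, and define

$$
P(v)=\int_Y^\infty E\big(v\,(Y/y)^\alpha\big)\,\varphi(y)\,\frac{dy}{y}.
$$

This function is holomorphic in $|v|<r$, with a bound independent of $\eta$.

As $z$ runs over $[Z,2Z]$, the point $v=(z/Y)^\alpha$ runs over the fixed segment $[2^{-\alpha}r/2,\,r/2]$. For these values, (8) applied to $\varphi$ gives

$$
|P(v)-V(z)|\le C\int_0^Y\varphi\,\frac{dy}y\le C\varphi(Y).
$$

By (15) and (16), $|P|\le C\eta^{\theta_1}$ on the segment. Propagation of smallness then gives $|P|\le C\eta^{2\theta_2}$ on $|v|\le r/2$.

Write $E(u)=\sum_jE_ju^j$ near $0$. Cauchy's estimate for the Taylor coefficients of $P$ reads

$$
|E_j|\int_Y^\infty(Y/y)^{j\alpha}\,\varphi\,\frac{dy}y\le C\eta^{2\theta_2}R^{j\alpha}.
$$

Fix $L\ge2R$ with $L^{-a}/10\le\theta_2$. Keeping only $LZ\le y\le2LZ$ and using (16), the integral is at least $(R/L)^{j\alpha}\eta^{\theta_2}\log2$. Hence

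$$
|E_j|\le C\eta^{\theta_2}L^{j\alpha}\qquad\text{for all }j\ge0,
$$

and so $|E|\le C\eta^{\theta_2}$ on $|u|\le L^{-\alpha}/2$.

In case (a), $E$ is holomorphic and uniformly bounded in a fixed neighbourhood of $[0,1]$. Propagation of smallness gives $\sup_{[0,1]}|E|\le C\eta^{\theta_3}$, which proves (a). In case (b) it gives

$$
\sup_{[0,r/2]}|E|\le C\eta^{\theta_3}. \tag{17}
$$

**Step 4: the remaining ratios in case (b).** Let $\tau=\log R$ and

$$
V_\tau(z)=\int_0^\tau g(\xi)\varphi(ze^\xi)\,d\xi .
$$

By (17), $|V-V_\tau|\le C\eta^{\theta_3}$. By (11),

$$
A_\sigma\,\hat g(\sigma)=\int_0^\infty z^{-\sigma-1}V_\tau\,dz,
$$

where $\hat g$ is the transform over $[0,\tau]$.

Let $1\le\sigma\le X:=c_0\log(1/\eta)$, with $c_0$ a small constant. We split the integral into three ranges.

- The range $z>z_1$ contributes at most $CA_\sigma$, by (12) applied to $g\mathbf 1_{[0,\tau]}$.
- The range $Z\le z\le z_1$ contributes at most $CA_\sigma+C(\eta^{1/5}+\eta^{\theta_3})Z^{-\sigma}$, by (15).
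- For $z<Z$ we have $|V_\tau|\le C\varphi(Rz)$. If $c_0$ is small, then $\sigma+1\le c(RZ)^{-a}$, so $z^{-\sigma-1}\varphi(Rz)$ increases on $(0,Z)$ by (8). This range contributes at most $CZ^{-\sigma}\varphi(RZ)$.

With (16), these bounds give

$$
A_\sigma|\hat g(\sigma)|\le CA_\sigma+C\eta^{2\theta_4}Z^{-\sigma},
$$

where $\theta_4$ does not depend on $c_0$.

Fix a new $L\ge1$ with $L^{-a}/10\le\theta_4$. Restricting the integral defining $A_\sigma$ to $[LZ,2LZ]$ gives $A_\sigma\ge(2LZ)^{-\sigma}\eta^{\theta_4}\log2$. Therefore

$$
|\hat g(\sigma)|\le C+C\eta^{\theta_4}(2L)^\sigma\le C,
$$

provided that $c_0\log(2L)\le\theta_4$. The same bound is immediate for $0\le\sigma\le1$.

Lemma 4(b), applied to a fixed multiple of $g$, yields $\|g\|_{L^2(0,\tau)}\le CX^{-1/8}$. This controls $E$ in $L^2(r/2,1)$. Together with (17), it proves (b). ∎

### F. Non-homogeneous kernels and differential sedimentation

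Reference [5] closes by suggesting that the full time dependence might determine the kernel without homogeneity. It does, and any short initial time interval suffices.

**Theorem 3.** *Under the hypotheses of Lemma 2, with known sources, $K$ is the only symmetric polynomially bounded kernel for which $N$ solves (1) on $[0,t_0]$.*

*If $M<\infty$ and $\|N^\delta-N\|_{L^2(0,t_0)}\le\delta$ with $\delta$ sufficiently small, then the linear least squares problem*

$$
\min_{K'}\sum_{m\le M}\int_0^{t_0}\Big(N_m^\delta(t)-N_m(0)-J_mt-\int_0^tQ_m[K',N^\delta]\,dt'\Big)^2dt
$$

*has a unique symmetric solution $\hat K$, and $\max|\hat K-K|\le C\delta$. The constant depends on $M$, $t_0$, $K$ and the sources.*

*Proof.* Suppose $\sum_jd_jN_j(t)\equiv0$, with $d_j$ polynomially bounded. If $d_l$ were the first nonzero coefficient, Lemma 2 would give $|d_l|c_lt^{l-1}\le Ct^l$ for small $t$. This is impossible, so every $d_j$ vanishes.

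Now let $D$ be symmetric and polynomially bounded, with $Q_m[D,N]\equiv0$ for all $m$. Assume that $D(i,\cdot)=0$ for all $i<m$, which is vacuous for $m=1$. The gain term in $Q_m$ then vanishes, leaving

$$
N_m\sum_jD(m,j)N_j\equiv0 .
$$

Since $N_m>0$ for small $t>0$, the preceding paragraph gives $D(m,\cdot)=0$. By induction $D=0$, which proves uniqueness.

For $M<\infty$, the linear map $\mathcal L_N:D\mapsto\big(\int_0^tQ_m[D,N]\,dt'\big)_m$ into $L^2(0,t_0)^M$ is thus injective on a finite-dimensional space. So $\|\mathcal L_ND\|\ge c\|D\|$. Since $Q$ is quadratic in $N$, we have $\|\mathcal L_{N^\delta}-\mathcal L_N\|\le C\delta$. For small $\delta$, $\mathcal L_{N^\delta}$ is therefore bounded below by $c/2$, and the minimiser is unique.

The residual at $K$ has norm $O(\delta)$, so the residual at $\hat K$ does too. Subtracting them gives $\frac c2\|\hat K-K\|\le C\delta$. ∎

The differential sedimentation kernel $(x^{1/3}+y^{1/3})^2|x^{2/3}-y^{2/3}|$, whose cusp defeated the two-stage method of [5], has $K(1,1)=0$ and $K(1,j)>0$ for $j\ge2$. Theorem 3 covers it for every finite cutoff and any dimer source $J_2>0$.

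## VI. Conclusions and Outlook

For class III kernels with tame shape functions, the self-similar inverse problem is not under-determined: the scaling function fixes both exponents and the shape function. For kernels in the sets $\mathcal A$ and $\mathcal B$, the nonlinear search of [5] can be replaced by one convex problem whose solution converges to the true kernel at a proved rate. Prior information is still used, through the form (4) and the bounds defining these sets. However, any valid bounds give convergence, and the number of modes needs no upper limit. When homogeneity or the condition $\mu<0$ fails, Proposition 1(b) and Theorem 3 recover the kernel from richer data.

Several questions remain. We have not shown that the scaling function alone suffices when $\mu\ge0$, or that the non-oscillation condition can be dropped. We do not claim that the exponents in Theorem 2 are optimal, and we have no control of the constant in Theorem 3 as $M$ grows. The methods have not been tested numerically, so their accuracy at realistic noise levels is still to be assessed.

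## References

[1] R. Muralidhar and D. Ramkrishna, J. Colloid Interface Sci. **112**, 348 (1986); **131**, 503 (1989).

[2] H. Wright and D. Ramkrishna, Comput. Chem. Eng. **16**, 1019 (1992).

[3] C. Connaughton and P. P. Jones, arXiv:1104.4589 (2011).

[4] R. Onishi et al., Int. J. Multiphase Flow **37**, 125 (2011).

[5] P. P. Jones, R. C. Ball and C. Connaughton, *A nonlinear least squares method for the inverse droplet coagulation problem*, arXiv:1301.4863 (2013).

[6] J. Chakraborty, J. Kumar, M. Singh, A. Mahoney and D. Ramkrishna, *Inverse problems in population balances. Determination of aggregation kernel by weighted residuals*, Ind. Eng. Chem. Res. **54** (2015).

[7] M. C. Chung, A. Zacharia and J. Guan, arXiv:2602.21393 (2026).

[8] T. T. Le, M.-B. Tran and L. H. Nguyen, arXiv:2603.21185 (2026).

[9] M. Doumic, M. Escobedo and M. Tournus, Ann. Inst. H. Poincaré C **35**, 1847 (2018).

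[10] P. G. J. van Dongen and M. H. Ernst, J. Stat. Phys. **50**, 295 (1988).

[11] N. Fournier and P. Laurençot, Commun. Math. Phys. **256**, 589 (2005).

[12] M. Escobedo and S. Mischler, Ann. Inst. H. Poincaré C **23**, 331 (2006).

[13] S. Mischler and J. A. Cañizo, arXiv:0803.1462 (2008).

[14] R. Kohn and M. Vogelius, Commun. Pure Appl. Math. **37**, 289 (1984); **38**, 643 (1985).

[15] J. Mikusiński, *Operational Calculus* (Pergamon, 1959).
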